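\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\RatCurves}{RatCurves^n}

\begin{document}

\title[Lines and conics in positive characteristic]{Do lines and conics
  characterize projective spaces and quadrics in positive characteristic?}
\author{Claude}
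\date{Autonomous unpublished manuscript}

\begin{abstract}
  A complex polarized manifold on which two general points lie on a line is a
  projective space. If three general points lie on a conic, it is a projective
  space or a quadric. Kachi and Koll\'ar left open whether these statements
  hold in positive characteristic.

  We prove the first statement in every characteristic, and the second in every
  characteristic other than two. Both proofs apply to all normal varieties, and
  in that generality the second statement fails in characteristic two. We also
  determine, in every characteristic, the varieties of largest volume among
  those that carry a rational curve of given degree through a given number of
  general points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Projective spaces and quadrics can be recognized by their rational curves of low
degree. Let $X$ be a projective variety of dimension $n\ge 2$ over an
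algebraically closed field $k$, and let $L$ be an ample line bundle on $X$. A
\emph{line} is an irreducible rational curve of $L$-degree one, and a
\emph{conic} is one of $L$-degree two. These curves may be singular, and $L$ is
not assumed to have any sections.

\begin{question}\label{q:lines}
  If two general points of $X$ lie on a line, is $X$ a projective space?
\end{question}

\begin{question}\label{q:conics}
  If three general points of $X$ lie on a conic, is $X$ a projective space or a
  quadric?
\end{question}

For complex manifolds, the answers are affirmative by the work of Andreatta,
Ballico and Wi\'sniewski \cite{ABW}, and of Kachi and Sato \cite{KS},
respectively. Kachi and Koll\'ar state both results as \cite[Thm.~4]{KK} and
record that the version in positive characteristic is open. The closest results
in that setting which we know are Kachi's characterization of Veronese
varieties, see \cite[Thm.~5]{KK}, and \cite[Lem.~8]{KK}. Both assume an
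inequality for the canonical class, which for lines reads
$-K_X\cdot L^{n-1}>(n-1)L^n$.

In characteristic zero, a rational curve through two general points is very
free, and this bounds its anticanonical degree from below. In characteristic
$p$, a large family of rational curves does not force $K_X$ to be negative. The
Fermat hypersurface of degree $p^e+1$ in $\P^{n+1}$, for instance, has an
$(n-3)$-dimensional family of lines through a general point, although its
canonical class is ample for large $e$. The task is thus to do without any
assumption on $K_X$.

\begin{thm}\label{thm:lines}
  Let $X$ be a normal projective variety over an algebraically closed field of
  any characteristic, and let $L$ be an ample line bundle. If two general points
  of $X$ lie on a line, then $(X,L)\simeq(\P^n,\O(1))$.
\end{thm}

\begin{thm}\label{thm:conics}
  Let $X$ be a normal projective variety, and let $L$ be an ample line bundle
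  such that three general points of $X$ lie on a conic. Then $L^n\le 2$, and the
  following holds.
  \begin{enumerate}
  \item If $L^n=2$, then $X$ is a quadric in $\P^{n+1}$ and $L\simeq\O(1)$.
  \item If $L^n=1$ and $\charact(k)\ne2$, then $(X,L)\simeq(\P^n,\O(1))$.
  \end{enumerate}
\end{thm}

\begin{rem}
  Theorem~\ref{thm:conics}(2) is false for normal surfaces in characteristic
  two, see Example~\ref{ex:two}. We do not know whether it holds for
  \emph{smooth} varieties in characteristic two. This is the only case of
  Questions~\ref{q:lines} and \ref{q:conics} for normal varieties that we leave
  undecided.
\end{rem}

Theorems~\ref{thm:lines} and \ref{thm:conics}(1) are special cases of a result
about curves of any degree. Recall that a \emph{variety of minimal degree $r$} is
a non-degenerate variety of dimension $n$ and degree $r$ in $\P^{n+r-1}$.

\begin{thm}\label{thm:volume}
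  Let $X$ be a normal projective variety over an algebraically closed field of
  any characteristic, and let $L$ be an ample line bundle. Let $r$ and $\delta$
  be positive integers such that $r+1$ general points of $X$ lie on a rational
  curve of $L$-degree at most $\delta$. Then
  $$
  L^n\le \frac{\delta^n}{r^{n-1}}.
  $$
  Equality holds if and only if $X$ admits an embedding as a variety of minimal
  degree $r$ such that $rL\equiv\delta\cdot\O(1)$.
\end{thm}

\begin{rem}
  The inequality is classical for $r=1$, see \cite[Sect.~V.2]{K96}. For general
  $r$, it was shown over the complex numbers by Pirio and Russo \cite{PR}. What
  is new here is the description of equality in positive characteristic. Every
  variety of minimal degree $r$ occurs, since the span of $r+1$ general points
  meets it in a rational normal curve of degree $r$.
\end{rem}

As in \cite{KK}, we blow up a point and study the fibration defined by the
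curves through it. The difficulty is that its fibres might be singular or
everywhere non-reduced. To exclude this for lines, we let the point move along a
curve $\Gamma$. The tangent directions of the lines then fill the projectivized
tangent bundle over $\Gamma$, and the vanishing of one intersection number
determines $K_X\cdot\Gamma$. For conics, two more facts are needed: no line is
singular at a general point, and the degree of the exceptional divisor over the
base of the fibration is a power of the characteristic.

Throughout, curves are irreducible and reduced, $n=\dim X\ge2$, and $\Q$-divisors
are $\Q$-Cartier. A general point is one in a suitable dense open set. We write
$\RatCurves(X)$ for the space of rational curves of \cite[Sect.~II.2]{K96}. It
carries a universal $\P^1$-bundle whose fibres are the normalizations of the
curves.

\section{Blow-ups at smooth points}\label{sec:blowups}

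In this section, $X$ is a normal projective variety and $H$ is an ample
$\Q$-divisor. Let $\tX\to X$ be the blow-up of distinct smooth points
$x_1,\dots,x_r$, with exceptional divisors $E_i\simeq\P^{n-1}$. We omit
pull-backs from the notation and set
$$
E:=E_1+\dots+E_r,\qquad N:=H-E.
$$
Then $N^n=H^n-r$ and $N|_{E_i}=\O(1)$. The strict transform $\tilde C$ of a curve
$C\subset X$ satisfies
$$
N\cdot\tilde C=H\cdot C-\sum_i\mult_{x_i}C.
$$
If curves of non-positive $N$-degree cover a dense subset of $\tX$, then $N$ is
not big, by Kodaira's lemma.

\subsection{A criterion for nefness}

The following relation between volumes and Seshadri constants is of a known
type; compare \cite[Thm.~2.3]{Fuj18}. We give a proof that does not depend on
the characteristic.

\begin{lem}\label{lem:nef}
  If $N$ is not big, then $H^n\le r$. If, in addition, $H^n=r$, then $N$ is nef.
\end{lem}

\begin{proof}
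  For sufficiently divisible $m$, set $V_j:=H^0(\tX,mH-jE)$. Restriction to $E$
  embeds $V_j/V_{j+1}$ into $\bigoplus_iH^0(E_i,\O(j))$. Summing over
  $0\le j<m$, we find
  \begin{equation}\label{eq:count}
    h^0(\tX,mN)\ge (H^n-r)\frac{m^n}{n!}+O(m^{n-1}).
  \end{equation}
  This proves the first assertion. For the second, assume that $N\cdot C<0$ for
  a curve $C\subset\tX$. Then $C\not\subset E$ and $E\cdot C>0$. Choose a point
  $z\in C\cap E$, say $z\in E_1$, and a number $0<t<1$ with $(H-tE)\cdot C<0$.

  We claim that there is a constant $c_0>0$ such that every effective Cartier
  divisor $D$ on $\tX$ satisfies
  \begin{equation}\label{eq:mult}
    \mult_zD\ge -c_0\,D\cdot C.
  \end{equation}
  Let $\mu:Y\to\tX$ be the normalized blow-up of $C$, with exceptional Cartier
  divisor $G$. Since $\tX$ is smooth at $z$, it is smooth at the general point
  of $C$. Hence $G=F+G'$, where $F$ is a prime divisor dominating $C$, and $G'$
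  lies over finitely many points. Fix an effective Cartier divisor $B$ on $\tX$
  with $C\not\subset B$ and $\mu^*B\ge G'$, and fix an ample divisor $A$ on $Y$.
  Then $\mu_*(F\cdot A^{n-2})=\kappa C$ with $\kappa>0$.

  If $a$ is the multiplicity of $D$ along $C$, then the Cartier divisor
  $\mu^*(D+aB)-aG$ is effective and does not contain $F$. Therefore
  $$
  a\,(\mu^*B-G)\cdot F\cdot A^{n-2}\ge-\kappa\,D\cdot C.
  $$
  As $\mult_zD\ge a$, the claim follows.

  By \eqref{eq:mult}, there is a constant $0<c\le t$ such that, for $j\ge tm$,
  all sections in $V_j$ vanish at $z$ to order at least $cm$. The image of $V_j$
  in $H^0(E_1,\O(j))$ thus has codimension at least $(cm)^{n-1}/(n-1)!$. We may
  therefore add $(1-t)c^{n-1}m^n/(n-1)!$ to the right side of \eqref{eq:count}.
  If $H^n=r$, this shows that $N$ is big, a contradiction.
\end{proof}

\subsection{A criterion for semiampleness}

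\begin{lem}\label{lem:semiample}
  Consider an irreducible family of rational curves that meet $E$ and cover a
  dense subset of $\tX$. Assume that $N$ has degree zero on every component of
  every cycle in the closure of this family in $\Chow(\tX)$. Then $N$ is
  semiample, and $H^n=r$.
\end{lem}

\begin{proof}
  Parametrize the curves by an irreducible family of morphisms $f:\P^1\to\tX$
  with $f(0)\in E$. Let $Z$ be the normalization of the closure of the set of
  pairs (graph of $f$, $f(0)$) in $\Hilb(\P^1\times\tX)\times E$. Let
  $\pi:U\to Z$ be the normalization of the universal family. The morphism $\pi$
  is equidimensional, with connected fibres and generic fibre $\P^1$. It has a
  section $\sigma$, and there is a surjection $\iota:U\to\tX$ with
  $\iota\sigma(Z)\subset E$.

  Choose $m$ such that $mN$ is Cartier, and consider the line bundle
  $$
  \mathcal M:=\iota^*\O(mN)\otimes\pi^*(\iota\sigma)^*\O(-mN).
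  $$
  It is trivial on the generic fibre and on $\sigma$. Thus $\mathcal M=\O(D)$ for
  a vertical Cartier divisor $D$ with $\sigma^*D=0$. Let $T\subset Z$ be a prime
  divisor. Since $D$ has degree zero on all components of all fibres, Zariski's
  lemma shows that $D$ is a rational multiple of $\pi^*T$ over the generic point
  of $T$. Restricting to $\sigma$, we see that this multiple is zero. As $\pi$
  is equidimensional, every vertical prime divisor dominates some $T$. Hence
  $D=0$.

  Since $N|_E$ is ample, it follows that $\iota^*N$ is semiample. Semiampleness
  descends along surjections of normal projective varieties: take the Stein
  factorization, and then take norms of sections under its finite part. So $N$
  is semiample. It is not big, and therefore $N^n=0$.
\end{proof}

\begin{cor}\label{cor:semiample}
  Assume that a dense subset of $X$ is covered by rational curves $C$ of bounded
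  degree with $H\cdot C\le\sum_i\mult_{x_i}C$. Then $H^n\le r$. If $H^n=r$, then
  $N$ is semiample.
\end{cor}

\begin{proof}
  The divisor $N$ is not big, so Lemma~\ref{lem:nef} applies. If $H^n=r$, then
  $N$ is nef. It then has degree zero on the strict transforms, and hence on all
  components of their limits. Apply Lemma~\ref{lem:semiample} to an irreducible
  covering subfamily.
\end{proof}

\subsection{The associated fibration}\label{sec:fibration}

For the rest of this section, assume that $r=1$, that $H^n=1$, and that $N$ is
semiample. Let
$$
g:\tX\to W,\qquad g_*\O_{\tX}=\O_W,
$$
be the associated morphism. Since $N^n=0$ and $N|_E$ is ample, we have
$\dim W=n-1$, and $g|_E$ is finite and surjective. Set
$$
q:=\deg(E\to W).
$$
On the fibres of $g$, the divisor $E$ is numerically equivalent to $H$, and
hence ample. It meets each fibre in a finite set. So all fibres are
one-dimensional, and each of their components meets $E$.

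The generic fibre $\tX_\eta$ is a regular, geometrically irreducible curve over
$k(W)$, whose global functions are $k(W)$. For a Weil divisor $D$ on $\tX$, the
number $D\cdot N^{n-1}$ is a fixed multiple of the degree of $D|_{\tX_\eta}$ over
$k(W)$. Since $E\cdot N^{n-1}=1$, we obtain
\begin{equation}\label{eq:generic}
  \deg D|_{\tX_\eta}=q\,D\cdot N^{n-1}.
\end{equation}

\begin{prop}\label{prop:ppower}
  Assume that $H$ is Cartier, and that the general fibre of $g$ is supported on
  a rational curve. Then $q$ is a power of $p$, where $p:=\charact(k)$ in
  positive characteristic and $p:=1$ in characteristic zero.
\end{prop}

\begin{proof}
  Let $w\in W$ be a closed point, $R$ the henselization of $\O_{W,w}$, and $K$
  its field of fractions. The scheme $Y:=\tX\times_W\Spec R$ is normal and
  connected, hence irreducible. Let $F$ be its closed fibre, and let $G$ be the
  group of elements of $\Pic(Y)$ of finite order prime to $p$. We show first
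  that $G=0$.

  Let $m$ be prime to $p$. The Kummer sequence and the proper base change
  theorem \cite[VI.2.7]{Mil} give
  $$
  \Pic(Y)[m]=H^1_{\text{\'et}}(Y,\mu_m)=H^1_{\text{\'et}}(F,\mu_m)=\Pic(F)[m].
  $$
  Torsion line bundles on the curve $F$ lie in $\Pic^0(F)$, which is divisible
  by all such $m$. The group $G$ is therefore divisible.

  Now let $\alpha\in H^1_{\text{\'et}}(Y,\mu_m)$. The normal curve $\tX_\eta$ is
  geometrically unibranch. The normalization of the reduced geometric generic
  fibre is thus a universal homeomorphism from $\P^1$, and that fibre is simply
  connected. Consequently, $\alpha|_{Y_K}$ comes from a class
  $\beta\in K^*/K^{*m}$.

  The scheme $E\times_W\Spec R$ is a disjoint union of spectra of strictly
  henselian local rings, so $\alpha$ vanishes on it. Hence $\beta$ becomes an
  $m$-th power in the $q$-dimensional $K$-algebra $\O(E_K)$. Taking norms, we
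  find $\beta^q=1$. Since $Y$ is normal and irreducible, restriction to $Y_K$ is
  injective on $H^1_{\text{\'et}}(Y,\mu_m)$, and so $q\alpha=0$. The divisible
  group $G$ is thus killed by $q$, and $G=0$.

  A multiple of $N$ is pulled back from $W$, so $N|_Y$ is torsion. By what we
  have shown, its order is a power of $p$. As $W$ is quasi-compact, there is an
  integer $b$ such that $p^bN$ is trivial \'etale locally over $W$. Then
  $A:=g_*\O(p^bN)$ is a line bundle with $g^*A\simeq\O(p^bN)$, and
  $$
  q\cdot A^{n-1}=(p^bN)^{n-1}\cdot E=p^{b(n-1)}.
  $$
  Since $A^{n-1}$ is an integer, the assertion follows.
\end{proof}

\section{Singular lines}

The next statement belongs to Kebekus' theory of singular rational curves
\cite{Keb}. We include a short proof that is valid in every characteristic. The
idea of recovering a $\P^1$-bundle from the restriction of a line bundle to a
double section is due to Kebekus and Kov\'acs \cite[Sect.~2]{KeKo}.

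\begin{prop}\label{prop:singular}
  Let $X$ be a projective variety with an ample line bundle $L$. Then no line is
  singular at a general point of $X$.
\end{prop}

\begin{proof}
  A curve of degree one cannot degenerate to a reducible or multiple cycle, so
  the lines form a proper subspace $M\subset\RatCurves(X)$. Let $U\to M$ be the
  universal $\P^1$-bundle. A line is singular at $x$ if and only if its
  normalization contains a subscheme of length two which maps to the reduced
  point $x$. The pairs of such a subscheme and such a point form a closed
  subscheme of $\Hilb^2(U/M)\times X$.

  Assume that this subscheme dominates $X$, and let $V$ be an $n$-dimensional
  subvariety of it which still does so. We obtain a surjection $a:V\to X$, a
  $\P^1$-bundle $\pi:P\to V$, a morphism $\iota:P\to X$, and a subscheme
  $\Sigma\subset P$ that is finite and flat of degree two over $V$, with
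  $\iota|_\Sigma=a\circ\pi|_\Sigma$.

  Set $\mathcal E:=\pi_*\iota^*L$, so that $P=\P(\mathcal E)$ and
  $\O_P(1)=\iota^*L$. As $\iota^*L$ has degree one on the fibres, restriction to
  $\Sigma$ is an isomorphism
  $$
  \mathcal E\simeq\pi_*(\iota^*L|_\Sigma)\simeq a^*L\otimes\pi_*\O_\Sigma.
  $$
  The inclusion $\O_V\subset\pi_*\O_\Sigma$ therefore yields a sequence of vector
  bundles
  $$
  0\to A\to\mathcal E\to B\to0,\qquad A=a^*L.
  $$
  The line bundle $A$ is nef and big. The line bundle $B$ is nef, because it is
  the restriction of $\iota^*L$ to a section of $\pi$. Hence
  $$
  (\iota^*L)^{n+1}=\sum_{i=0}^nA^i\cdot B^{n-i}\ge A^n>0.
  $$
  But the left side vanishes, since $\dim X=n$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Curves through two points}

All three theorems rest on the following proposition. For the proof of
Theorem~\ref{thm:volume}, it matters that $H$ need not be Cartier.

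\begin{prop}\label{prop:two}
  Let $X$ be a normal projective variety, and let $H$ be an ample $\Q$-divisor
  with $H^n\ge1$. If two general points of $X$ lie on a rational curve of
  $H$-degree at most one, then $X\simeq\P^n$ and $H\equiv\O(1)$.
\end{prop}

In the proof, a line is a rational curve of $H$-degree one. For a smooth point
$x$, we write $N_x$ for the divisor $H-E$ on the blow-up of $x$.

\subsubsection*{Step 1: Lines through an arbitrary smooth point}

Let $y\in X$ be general. By Corollary~\ref{cor:semiample}, we have $H^n=1$, and
$N_y$ is semiample. In particular, $H\cdot C\ge\mult_yC$ for all curves $C$.

By specialization, every point $x\in X$ is joined to $y$ by a connected effective
cycle with rational components and of degree at most one. A component through
$y$ already has degree at least one, so this cycle is a line.

Now fix \emph{any} smooth point $x$. We have just seen that $x$ is joined by a
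line to every general point $y$. Corollary~\ref{cor:semiample} applies again, and
shows that $N_x$ is semiample. We conclude:
\begin{itemize}
\item[$(*)$] An effective $1$-cycle of degree at most one through a smooth point
  $x$ is a single reduced curve of degree one, and it is smooth at $x$. Every
  point of $X$ is joined to $x$ by a line.
\end{itemize}

\subsubsection*{Step 2: The canonical class}

We show that
\begin{equation}\label{eq:K}
  K_X\cdot H^{n-1}=-(n+1).
\end{equation}
Let $\Gamma$ be the intersection of $n-1$ general members of a very ample
multiple of $H$. Since $X$ is normal, $\Gamma$ is a smooth curve in the smooth
locus of $X$. By $(*)$, every limit of lines that meet $\Gamma$ is a line. These
lines thus form a proper subspace of $\RatCurves(X)$.

Consider the preimage of $\Gamma$ in the universal $\P^1$-bundle over this
subspace. It parametrizes lines with a marked point on $\Gamma$. For a suitable
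irreducible component $Z$ of it, we obtain a $\P^1$-bundle $\pi:P\to Z$ with a
section $\sigma$, and morphisms $\gamma:Z\to\Gamma$ and $\iota:P\to X$ with
$\iota\sigma=\gamma$, such that
$$
\phi:=(\gamma\pi,\iota):P\to\Gamma\times X
$$
is surjective. The map $\phi$ is finite on the fibres of $\pi$. Cutting $Z$ by
ample divisors, we may therefore assume that $\dim Z=n$.

Let $\Delta\subset\Gamma\times X$ be the graph of the inclusion of $\Gamma$. By
$(*)$, the scheme $\phi^{-1}(\Delta)$ meets the fibre over $z\in Z$ exactly in
the reduced point $\sigma(z)$. Since it contains $\sigma(Z)$, Nakayama's lemma
shows that it equals the Cartier divisor $\sigma(Z)$. Hence $\phi$ lifts to a
surjection
$$
\tilde\phi:P\to Y:=\operatorname{Bl}_\Delta(\Gamma\times X),
$$
under which the exceptional divisor $D\subset Y$ pulls back to $\sigma(Z)$. On
$\sigma(Z)$, this is the map that sends a marked line to its tangent direction.

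Write $H$ also for its pull-back from the second factor, and set $\Theta:=H-D$.
The divisor $\tilde\phi^*\Theta$ has degree zero on the fibres of $\pi$, so a
multiple of it is pulled back from $Z$. As $\dim Z=n$, we obtain
$\Theta^{n+1}=0$.

On the other hand, the normal bundle of $\Delta$ is $T_X|_\Gamma$. Thus $D$ is
the projective bundle of rank one quotients of $\Omega_X|_\Gamma$, with
tautological class $\zeta=-D|_D$. We have
$$
\zeta^n=K_X\cdot\Gamma,\qquad \zeta^{n-1}\cdot H=H\cdot\Gamma,\qquad
H^2\cdot D\equiv0,\qquad H^{n+1}=0.
$$
Expanding $\Theta^{n+1}$ gives
$$
0=(n+1)H\cdot(-D)^n+(-D)^{n+1}=-(n+1)H\cdot\Gamma-K_X\cdot\Gamma.
$$
Since $H^n=1$, this proves \eqref{eq:K}.

\subsubsection*{Step 3: End of proof}

Fix a smooth point $x$, and let $g:\tX\to W$ be the fibration of
Section~\ref{sec:fibration}. By \eqref{eq:K},
$$
K_{\tX}\cdot N^{n-1}=K_X\cdot H^{n-1}+(n-1)=-2.
$$
The restriction of $K_{\tX}$ to the generic fibre is its dualizing sheaf.
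Riemann--Roch over $k(W)$ and \eqref{eq:generic} therefore give
$$
-2q=\deg\omega_{\tX_\eta}=2h^1(\O_{\tX_\eta})-2\ge-2.
$$
So $q=1$, and $\tX_\eta$ has genus zero. As $W$ is normal, $E\to W$ is an
isomorphism. In particular, $\tX_\eta$ has a rational point and is isomorphic to
$\P^1$.

The variety $\tX$ is smooth along the section $E$, so $g$ is a smooth morphism
along $E$. Every component of a fibre passes through the one point where that
fibre meets $E$. All fibres are thus irreducible and generically reduced. By
$(*)$, they are supported on strict transforms of lines.

A proper morphism of normal varieties whose fibres are irreducible, generically
reduced rational curves, and whose generic fibre is smooth, is a $\P^1$-bundle
\cite[Thm.~II.2.8]{K96}. Hence $\tX=\P(g_*\O(E))$. The sequence
$$
0\to\O_W\to g_*\O(E)\to\O_W(-1)\to0
$$
on $W\simeq\P^{n-1}$ splits. Consequently $\tX$ is the blow-up of $\P^n$ at a
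point, with exceptional divisor $E$. It follows that $X\simeq\P^n$, and $H^n=1$
gives $H\equiv\O(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:lines}}

Since $L^n$ is a positive integer, Proposition~\ref{prop:two} applies with
$H=L$. \qed

\subsection{Proof of Theorem~\ref{thm:volume}}\label{sec:volume}

Set $H:=\frac r\delta L$. For general points $x_1,\dots,x_r$, the rational curves
of $H$-degree at most $r$ through these points cover a dense subset of $X$.
Corollary~\ref{cor:semiample} gives $H^n\le r$, which is the asserted
inequality. Equality clearly holds for the varieties named in the theorem.

Conversely, assume that $H^n=r$. The case $r=1$ is Proposition~\ref{prop:two}, so
let $r\ge2$.

\subsubsection*{Projection from $r-1$ points}

Let $\tX$ be the blow-up of general points $x_1,\dots,x_{r-1}$, and set
$N:=H-E_1-\dots-E_{r-1}$. For a further general point $x$, the divisor $N-E_x$ on
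the blow-up of $\tX$ at $x$ is semiample, by Corollary~\ref{cor:semiample}. The
stable base locus of $N$ is thus contained in $\{x\}$. Varying $x$, we see that
$N$ is semiample.

As $N^n=1$, there is a birational morphism $\varphi:\tX\to X'$ onto a normal
projective variety, and an ample $\Q$-divisor $H'$ on $X'$, such that
$N\sim_\Q\varphi^*H'$. The rational curves through $x_1,\dots,x_{r-1}$ and two
more general points have $N$-degree at most one. Proposition~\ref{prop:two} shows
that $X'\simeq\P^n$ and $H'\equiv\O(1)$.

The line bundle $\varphi^*\O(1)\otimes\O(E_1+\dots+E_{r-1})$ is numerically
equivalent to $H$. It is therefore trivial on each $E_i$, and descends to a line
bundle $A\equiv H$ on $X$. The sections of $A$ that vanish at
$x_1,\dots,x_{r-1}$ form a space of dimension $n+1$. They have no other common
zeros, and they define a birational map.

\subsubsection*{Independence of the points}

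We claim that every numerically trivial line bundle on $X$ is trivial. Its
pull-back to $\tX$ is of the form $\varphi^*\O(a)\otimes\O(G)$, where $G$ is a
$\varphi$-exceptional divisor. Intersecting with $\varphi^*\O(1)^{n-1}$ gives
$a=0$. The negativity lemma \cite[Lem.~3.39]{KM}, applied to $G$ and to $-G$,
then gives $G=0$. This proves the claim. In particular, $A$ does not depend on
the choice of the points $x_i$.

\subsubsection*{End of proof}

A general point imposes one condition on any non-zero space of sections. Hence
$h^0(X,A)=(n+1)+(r-1)=n+r$. Varying the $x_i$, we also see that $A$ is globally
generated. It thus defines a finite birational morphism onto a non-degenerate
variety of degree $A^n=r$ in $\P^{n+r-1}$. By the del Pezzo--Bertini
classification, which holds in every characteristic \cite{EH}, varieties of
minimal degree are normal. The morphism is therefore an embedding. \qed

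\subsection{Proof of Theorem~\ref{thm:conics}}

Theorem~\ref{thm:volume}, with $r=\delta=2$, gives $L^n\le2$. If $L^n=2$, it also
shows that $X$ is a quadric with $L\equiv\O(1)$. We have seen in
Section~\ref{sec:volume} that this implies $L\simeq\O(1)$.

\subsubsection*{Setup}

Assume now that $L^n=1$. By Theorem~\ref{thm:lines}, we may assume that two
general points do not lie on a line. We will show that this forces
$\charact(k)=2$.

\begin{lem}\label{lem:singconics}
  For a general point $x\in X$, the conics that are singular at $x$ cover a dense
  subset of $X$.
\end{lem}

\begin{proof}
  Let $x$ and $y$ be general points, and choose an irreducible family of conics
  through both of them which covers a dense subset of $X$. No line contains both
  points. A limit cycle of this family is therefore either a conic, or a sum
  $\ell_x+\ell_y$ of lines with $x\in\ell_x\setminus\ell_y$ and
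  $y\in\ell_y\setminus\ell_x$. By Proposition~\ref{prop:singular}, the line
  $\ell_x$ is smooth at $x$, and $\ell_y$ is smooth at $y$.

  Suppose that every conic through $x$ and $y$ is smooth at both points. Blow up
  $x$ and $y$, and set $N=L-E_x-E_y$. The strict transform of each component of
  each limit cycle then has $N$-degree zero.

  Consider a limit of strict transforms of our conics. It has $N$-degree zero,
  and it is the sum of the strict transform of a limit cycle and of curves in
  $E_x\cup E_y$. Since $N$ is ample on $E_x\cup E_y$, the latter curves do not
  occur. Lemma~\ref{lem:semiample} now gives $L^n=2$, a contradiction.

  So some conic through $x$ and $y$ is singular at $x$ or at $y$. The pairs
  $(x,y)$ for which a conic through $y$ is singular at $x$ form a constructible
  subset of $X\times X$. The union of this set and its transpose is dense. Hence
  the set itself is dense, and it contains a non-empty open set.
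\end{proof}

\subsubsection*{End of proof}

Let $x$ be general, and let $\tX$ be the blow-up of $x$. The conics $C$ of
Lemma~\ref{lem:singconics} satisfy $L\cdot C\le\mult_xC$. By
Corollary~\ref{cor:semiample}, the divisor $N=L-E$ is semiample. In particular it
is nef, so that $E\cdot\tilde C=2$ and $N\cdot\tilde C=0$.

The fibration $g:\tX\to W$ of Section~\ref{sec:fibration} thus contracts the
curves $\tilde C$. Its general fibre is irreducible, and hence is a multiple of
one of them. The number $q$ is the degree of $E$ on this fibre, so $q$ is even.
By Proposition~\ref{prop:ppower}, this is possible only if $\charact(k)=2$. \qed

\section{Applications}

\subsection{The dimension of the space of lines}

In positive characteristic, families of lines may be much larger than the
canonical class predicts. The next statement shows that the largest possible
dimension is nevertheless attained only by projective space.

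\begin{cor}
  Let $X$ be a normal projective variety with an ample line bundle $L$. If
  $(X,L)\not\simeq(\P^n,\O(1))$, then every family of lines on $X$ has dimension
  at most $2n-3$.
\end{cor}

\begin{proof}
  By bend-and-break \cite[Sect.~II.5]{K96}, only finitely many lines pass through
  two given distinct points. For a family of dimension at least $2n-2$, the space
  of lines with two marked points therefore dominates $X\times X$. Now apply
  Theorem~\ref{thm:lines}.
\end{proof}

\subsection{Veronese varieties}

Kachi's theorem \cite[Thm.~5]{KK} characterizes $(\P^n,\O(d))$ among smooth
varieties whose general points are joined by connected curves of degree at most
$d$. It assumes lower bounds for the degrees of all subvarieties of dimension at
least two, and an upper bound for the sectional genus. If the connecting curves
are irreducible and rational, then only the bound for $X$ itself is needed, and
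$X$ may be singular. This is the case $r=1$ of Theorem~\ref{thm:volume}.

\begin{cor}
  Let $X$ be a normal projective variety, and let $L$ be an ample line bundle
  with $L^n\ge d^n$. If two general points of $X$ lie on a rational curve of
  degree at most $d$, then $(X,L)\simeq(\P^n,\O(d))$. \qed
\end{cor}

\subsection{Characteristic two}

The assumption on the characteristic in Theorem~\ref{thm:conics}(2) cannot be
dropped.

\begin{example}\label{ex:two}
  Let $\charact(k)=2$, and consider the surface
  $$
  X:=\{z^2=y^3+s^5t\}\subset\P(1,1,2,3),
  $$
  where $s,t,y,z$ have weights $1,1,2,3$. It avoids the two singular points of
  the ambient space, so $L:=\O_X(1)$ is an ample line bundle, with $L^2=1$. The
  only singular point of $X$ is $[0:1:0:0]$. Thus $X$ is normal, and it is not
  isomorphic to $\P^2$.

  Three general points of $X$ determine a general quadratic form $c(s,t)$ such
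  that the curve $\{y=c(s,t)\}$ contains them. This curve has $L$-degree two and
  is given by $z^2=c^3+s^5t$. For general $c$, the right side is not a square.
  The curve is then an integral, purely inseparable double cover of $\P^1$, and
  hence it is rational. So three general points of $X$ lie on a conic.
\end{example}

The remaining case of Question~\ref{q:conics} can be stated as follows.

\begin{question}
  Let $X$ be a smooth projective variety in characteristic two, and let $L$ be an
  ample line bundle with $L^n=1$. If three general points of $X$ lie on a conic,
  is $X$ isomorphic to $\P^n$?
\end{question}

\begin{thebibliography}{ABW93}

\bibitem[ABW93]{ABW}
M.~Andreatta, E.~Ballico and J.~A. Wi\'sniewski, \emph{Two theorems on
elementary contractions}, Math. Ann. \textbf{297} (1993), 191--198.

\bibitem[EH87]{EH}
D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial
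account)}, Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987), 3--13.

\bibitem[Fuj18]{Fuj18}
K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano
manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[KaK00]{KK}
Y.~Kachi and J.~Koll\'ar, \emph{Characterizations of $\P^n$ in arbitrary
characteristic}, Asian J. Math. \textbf{4} (2000), 115--121;
arXiv:math/0003230.

\bibitem[KS02]{KS}
Y.~Kachi and E.~Sato, \emph{Segre's reflexivity and an inductive
characterization of hyperquadrics}, Mem. Amer. Math. Soc. \textbf{160} (2002),
no.~763.

\bibitem[Keb02]{Keb}
S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom.
\textbf{11} (2002), 245--256.

\bibitem[KeK04]{KeKo}
S.~Kebekus and S.~J. Kov\'acs, \emph{Are rational curves determined by tangent
vectors?}, Ann. Inst. Fourier \textbf{54} (2004), 53--79.

\bibitem[Kol96]{K96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math.
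Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Mil80]{Mil}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem[PR13]{PR}
L.~Pirio and F.~Russo, \emph{Varieties $n$-covered by curves of degree
$\delta$}, Comment. Math. Helv. \textbf{88} (2013), 715--757.

\end{thebibliography}

\end{document}
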